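\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\surjects}{\twoheadrightarrow}
\def\demo{\noindent{\bf Proof. }}
\def\qed{\hspace*{\fill} $\square$}
\def\fn{{\mathfrak n}}
\def\hht{{\rm ht}\,}
\def\OO{{\cal O}}
\def\pp{{\mathbb P}}

\begin{document}

\begin{center}
{\Large\bf The gradient ideal of a plane quartic}
\footnotetext{Mathematics Subject Classification 2020. Primary 13A30, 14H50; Secondary 14B05, 14H20.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Nasrollah Nejad and Simis proved that the general member of a family of rational plane quartics with prescribed singularities has gradient ideal of linear type. Farrahy and Nasrollah Nejad later extended this to all reduced quartics in characteristic zero. We give a short elementary proof of the extended statement. It uses no classification of quartics or of simple singularities, no analytic change of coordinates and no machine computation. Double points are settled at once in a discrete valuation ring, and triple points by one application of Nakayama's lemma. The argument also works in characteristic at least $7$, while the statement is false in characteristics $3$ and $5$.
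\end{abstract}

\section*{Introduction}

This note stems from the paper \cite{NS} of A. Nasrollah Nejad and A. Simis on an algebra devised by P. Aluffi (\cite{Aluffi}) to compute the characteristic cycle of a hypersurface. For a form $f\in R=k[x,y,z]$ with gradient ideal $I_f=(f_x,f_y,f_z)$, the algebra in question is
$$
{\cal S}_{R/(f)}(I_f/(f))\otimes_{{\cal S}_R(I_f)}{\cal R}_R(I_f),
$$
where ${\cal S}$ and ${\cal R}$ denote symmetric and Rees algebras. It reduces to its first factor when $I_f$ is of {\em linear type}, that is, when ${\cal S}_R(I_f)\surjects{\cal R}_R(I_f)$ is an isomorphism.

This property can fail for quintics. The culminating result of \cite{NS}, Theorem 3.12, establishes it for the general member of a family of rational quartics with prescribed singularities. The proof sorts these curves into thirteen families, largely by means of quadratic Cremona maps. It then produces syzygies in each family, partly by machine, and invokes a specialization theorem. The authors conjectured that the conclusion holds for all irreducible quartics.

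Curves with double points were subsequently treated in \cite{Nejad}. The closest work to ours is that of A. B. Farrahy and Nasrollah Nejad (\cite{FN}). They show, one type at a time, that the simple singularities $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ are locally Eulerian, and go on to settle all reduced quartics in characteristic zero. The quickest earlier route we are aware of replaces their calculations by three citations. First, a reduced quartic other than four concurrent lines has only simple singularities. Second, these have quasi-homogeneous normal forms (\cite{Arnold}, \cite[Section I.2]{GLS}). Third, there is a criterion for an almost complete intersection to be of linear type (\cite[Proposition 3.7]{SV}, \cite[Lemma 3.1]{NS}). On that route the work is done by the classification and the determinacy theorems behind it.

The point of this note is that one need not identify the singularities. At a double point some partial derivative is a regular parameter, and modulo it every ideal is principal. At a triple point the equation reads $f=zc+h$, with $c,h$ binary forms. Euler's formula reduces the question to whether $h\in(f_x,f_y)$ locally, and Nakayama's lemma turns this into a look at the five binary monomials of degree $4$.

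Thus, in characteristic zero, our contribution is the proof and not the statement. The devices have familiar ancestors. Restricting to a polar curve is classical, Nakayama's lemma is used much as in the usual tests for finite determinacy, and distinguishing cubics by their repeated factors is also the first step in classifying triple points (see \cite{GLS}).

The first section proves the case of the almost complete intersection criterion that we need. This material is known, and the argument is a three-generator version of the theorem of Huneke and Valla on $d$-sequences (\cite{Huneke}, \cite{Valla}). It is included so that only textbook commutative algebra is taken for granted. The second section deals with quartics.

\section{Three-generated ideals of linear type}

\subsection{Preliminaries}

Throughout, $k$ is an algebraically closed field and $R=k[x,y,z]$. We use Macaulay's unmixedness theorem in the following form: if $a,b\in R$ are coprime forms of positive degree, then every associated prime of $R/(a,b)$ has height $2$ (\cite[Theorems 17.6 and 17.7]{Matsumura}).

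A {\em relation} on elements $a,b,e\in R$ is a polynomial $F\in R[T_1,T_2,T_3]$, homogeneous in the $T_i$, such that $F(a,b,e)=0$. The ideal $(a,b,e)$ is of linear type exactly when every relation belongs to the ideal ${\cal L}$ generated by the relations of degree $1$.

\begin{Lemma}\label{dseq}
Let $a,b\in R$ be nonzero and coprime, let $K=(a,b)$, and let $e\in R$ satisfy $K:e^s=K:e$ for every $s\geq 1$. Then $(a,b,e)$ is of linear type.
\end{Lemma}
\demo
Set $\Delta=bT_1-aT_2\in{\cal L}$. A form in $R[T_1,T_2]$ that vanishes at $(a,b)$ is divisible by $\Delta$ over the fraction field of $R$, hence over $R$ by Gauss's lemma.

Let $F$ be a relation. We show that $F\in {\cal L}$ by induction on its degree $s$ in $T_3$, the case $s=0$ having just been done. For $s\geq 1$, let $G\in R[T_1,T_2]$ be the coefficient of $T_3^s$, a form of degree $m$, say. The other terms of $F$ have degree at least $m+1$ in $T_1,T_2$, so $e^sG(a,b)\in K^{m+1}$. Write this element as $H(a,b)$, where $H$ is a form of degree $m$ with coefficients in $K$. Then $\Delta$ divides $e^sG-H$, so $e^sG$ has coefficients in $K$.

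By hypothesis, each coefficient $r$ of $G$ therefore satisfies $re=ua+vb$ for some $u,v\in R$, which gives $rT_3\equiv uT_1+vT_2 \pmod{{\cal L}}$. Hence $F$ is congruent modulo ${\cal L}$ to a relation of smaller degree in $T_3$.
\qed

\subsection{From local to global}

\begin{Proposition}\label{criterion}
Let $I\subset R$ be an ideal of height at least $2$, generated by three forms of the same positive degree. If $I_P$ is generated by two elements for every prime $P\supset I$ of height $2$, then $I$ is of linear type.
\end{Proposition}
\demo
Write $I=(g_1,g_2,e)$. The primes $P$ in the statement are minimal over $I$, hence finite in number. At each of them two of the three given forms generate $I_P$, by Nakayama's lemma. So there is a syzygy $r_1g_1+r_2g_2+r_3e=0$ with the $r_i\in R$ not all in $P$.

The pairs $(\alpha,\beta)\in k^2$ such that $\alpha r_1+\beta r_2+r_3\in P$ form a proper affine subspace of $k^2$, possibly empty. Choose $(\alpha,\beta)$ outside these finitely many subspaces and set
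$$a=g_1-\alpha e,\qquad b=g_2-\beta e,\qquad K=(a,b).$$
Then $I=(a,b,e)$, and the syzygy becomes $r_1a+r_2b+(\alpha r_1+\beta r_2+r_3)e=0$. Hence
\begin{equation}\label{local}
I_P=K_P\quad\mbox{for every prime $P\supset I$ of height $2$.}
\end{equation}

Suppose that an irreducible form $p$ divides both $a$ and $b$. A minimal prime $P$ of $(p,e)$ then contains $I$, and so has height exactly $2$. By (\ref{local}), $I_P\subset (p)_P$, contrary to $\hht I\geq 2$. Thus $a,b$ are nonzero and coprime.

Finally, let $re^s\in K$ with $s\geq 1$, and let $P$ be an associated prime of $R/K$. It has height $2$, so either $e\notin P$ or, by (\ref{local}), $e\in K_P$. In both cases $re\in K_P$. As this holds for all such $P$, we get $re\in K$, and Lemma~\ref{dseq} applies.
\qed

\section{The gradient ideal of a quartic}

In this section ${\rm char}(k)\neq 2,3,5$, except in the closing remark. We write $S_d$ for the space of forms of degree $d$ in $k[x,y]$, and $\OO$ for the localization $R_{(x,y)}$. The latter is a regular local ring of dimension $2$, with maximal ideal $\fn=(x,y)\OO$, in which $z$ is a unit.

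\subsection{Triple points}

\begin{Lemma}\label{triple}
Let $f=zc+h$ be reduced, with $0\neq c\in S_3$ and $h\in S_4$. Then $f_z$ belongs to $J:=(f_x,f_y)\OO$.
\end{Lemma}
\demo
Since $xf_x+yf_y=3zf_z+4h$, it suffices to show that $h\in J$.

If $c$ is squarefree, set $j=0$. Otherwise, a linear change of $x,y$ gives $c=xy^2$ or $c=y^3$. As $y^2$ does not divide $f$, we then have
$$h\equiv\lambda x^{4-j}y^j \pmod{y^{j+1}},\qquad\mbox{with $0\neq\lambda\in k$ and $j\in\{0,1\}$.}$$
In every case $h$ lies in $V:=y^jS_{4-j}$. By Nakayama's lemma, applied to $(V\OO+J)/J$, it is enough to prove that
$$V\subset N:=J+\fn V.$$

For $g\in y^jS_{2-j}$ one has $gh_x\in y^jS_{5-j}\subset\fn V$, so $zgc_x=gf_x-gh_x\in N$. Likewise, $zgc_y\in N$. Therefore
\begin{equation}\label{span}
W:=y^jS_{2-j}\,c_x+y^jS_{2-j}\,c_y\subset N.
\end{equation}

{\em If $c$ is squarefree}, then $c_x,c_y$ are coprime quadrics. Hence $xc_x,yc_x,xc_y,yc_y$ are linearly independent and span $S_3$. It follows that $W=S_4=V$.

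{\em If $c=xy^2$}, then $W=y^{j+1}S_{3-j}$. The ideal $J$ contains the binary quartic
$$2xf_x-yf_y=2xh_x-yh_y\equiv(8-3j)\lambda x^{4-j}y^j\pmod{y^{j+1}},$$
which together with $W$ spans $V$.

{\em If $c=y^3$}, then $W=y^{j+2}S_{2-j}$, and
$$f_x=h_x\equiv(4-j)\lambda x^{3-j}y^j\pmod{y^{j+1}}.$$
So the binary quartics $xf_x,yf_x\in J$ together with $W$ span $V$.

In each case (\ref{span}) yields $V\subset N$.
\qed

\subsection{Reduced quartics}

\begin{Theorem}\label{main}
{\rm ($k$ algebraically closed, of characteristic zero or at least $7$)}
The gradient ideal of any reduced form $f\in k[x,y,z]$ of degree $4$ is of linear type.
\end{Theorem}
\demo
By Euler's formula $f\in I_f$, so $I_f$ defines the singular locus of $V(f)\subset\pp^2$, which is finite because $f$ is reduced. Thus $\hht I_f\geq 2$, and any prime $P\supset I_f$ of height $2$ is the ideal of a singular point. By Proposition~\ref{criterion}, it suffices to show that $(I_f)_P$ is generated by two elements.

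Forming the gradient ideal commutes with linear changes of coordinates. We may therefore assume that $P=(x,y)$, so that
$$f=z^2q+zc+h,\qquad q\in S_2,\ c\in S_3,\ h\in S_4.$$

If $q\neq 0$ then, say, $q_x\neq 0$. Since $f_x\equiv z^2q_x\pmod{\fn^2}$, the ring $\OO/(f_x)$ is a discrete valuation ring. The image of $I_f$ in it is principal, so $I_f\OO$ is generated by two elements.

If $q=0$ then $I_f\OO=(f_x,f_y)\OO$. This is Lemma~\ref{triple} when $c\neq 0$, and $f_z=0$ when $c=0$.
\qed

\medskip

In particular, we retrieve \cite[Theorem 3.12]{NS}, along with the conjecture in \cite[Remark 3.13]{NS}.

\begin{Corollary}
Every irreducible quartic form $f$, and in particular the general member of any family of rational plane quartics, has gradient ideal of linear type. Its gradient Aluffi algebra is the symmetric algebra ${\cal S}_{R/(f)}(I_f/(f))$.
\end{Corollary}
\demo
Such a form is reduced, so Theorem~\ref{main} applies. The last assertion follows from the definition recalled in the Introduction.
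\qed

\begin{Remark}\rm
The theorem is false in characteristics $3$ and $5$. To see this, note that being of linear type is preserved by localization. Moreover, for an ideal of linear type in $\OO$, every relation on a minimal set of generators has its coefficients in $\fn$, since this is so in degree $1$.

In characteristic $3$, take $f=y^3z+x^4+x^2y^2$. Its partial derivatives $x^3+2xy^2$, $2x^2y$, $y^3$ are linearly independent binary cubics, so they generate $I_f\OO$ minimally. Being algebraically dependent over $k$, they satisfy a nonzero relation with coefficients in $k$.

In characteristic $5$, take $f=xy(yz+x^2)$, for which the factor $8-3j$ in Lemma~\ref{triple} vanishes. Set $w=yz+3x^2$. Then $f_x=yw$, $f_y=2xw$ and $f_z=xy^2$. In terms of the regular parameters $x,w$ of $\OO$, the ideal $I_f\OO$ is minimally generated by $xw,w^2,x^5$. These satisfy the relation $T_2T_3-x^3T_1^2$, which has a unit coefficient.
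\end{Remark}

\begin{thebibliography}{99}

\bibitem{Aluffi} P. Aluffi, Shadows of blow-up algebras, Tohoku Math. J. {\bf 56} (2004), 593--619.

\bibitem{Arnold} V. I. Arnold, Normal forms for functions near degenerate critical points, the Weyl groups of $A_k$, $D_k$, $E_k$ and Lagrangian singularities, Funct. Anal. Appl. {\bf 6} (1972), 254--272.

\bibitem{FN} A. B. Farrahy and A. Nasrollah Nejad, Hypersurfaces with linear type singular loci, arXiv:1901.03833.

\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, {\em Introduction to Singularities and Deformations}, Springer, Berlin, 2007.

\bibitem{Huneke} C. Huneke, On the symmetric and Rees algebra of an ideal generated by a $d$-sequence, J. Algebra {\bf 62} (1980), 268--275.

\bibitem{Matsumura} H. Matsumura, {\em Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{Nejad} A. Nasrollah Nejad, The Aluffi algebra of a hypersurface with isolated singularity, arXiv:1701.04034.

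\bibitem{NS} A. Nasrollah Nejad and A. Simis, The Aluffi algebra, arXiv:1101.0464.

\bibitem{SV} A. Simis and W. V. Vasconcelos, The syzygies of the conormal module, Amer. J. Math. {\bf 103} (1981), 203--224.

\bibitem{Valla} G. Valla, On the symmetric and Rees algebras of an ideal, Manuscripta Math. {\bf 30} (1980), 239--255; correction and complements, {\bf 33} (1980), 59--61.

\end{thebibliography}

\end{document}
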